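# Quantum criticality without a Lifshitz point in the large-$N$ Shraiman-Siggia model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify a large-$N$ limit of the Shraiman-Siggia model in which the fully self-consistent magnon equations are exact, and analyze them at arbitrary hole-magnon coupling. Every state with a bounded static susceptibility has a magnon gap. At a commensurate critical point the static inverse propagator is $bq^2+O(q^3\ln q)$, and $b>0$ implies the dynamic exponent $z=1$. This excludes the previously proposed Lifshitz behavior $q^{8/3}$. For circular hole pockets we show that no rotationally invariant scaling solution has $b=0$, whatever its exponent, either at criticality or in the Néel phase. In this setting the Lifshitz point is absent, and every commensurate critical point has $z=1$.

## I. INTRODUCTION

A small density of holes both weakens Néel order and favors spiral correlations. The simplest theory containing these two tendencies is that of Shraiman and Siggia (SS) [1]. In the form studied by Sachdev [2], its action is

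$$
S=\int d\tau\,d^2r\Big\{\frac{\rho_s^0}{2}\big[(\nabla \mathbf n)^2+c_0^{-2}(\partial_\tau \mathbf n)^2\big]+\sum_{v}\Phi_v^\dagger(\partial_\tau+\xi_v)\Phi_v+\kappa\sum_v(\Phi_v^\dagger\boldsymbol\sigma\Phi_v)\cdot(\mathbf n\times\partial_v\mathbf n)\Big\}. \tag{1.1}
$$

Here $\mathbf n$ is the unit Néel vector. The fields $\Phi_v$, $v=x,y$, describe holes in two pockets, with dispersions $\xi_v$ and principal masses $m_l,m_h$.

A partially self-consistent, two-loop calculation [2] gave four phases: commensurate and incommensurate long-range-ordered states (CLRO, ILRO), and their quantum-disordered partners (CQD, IQD). Three further conclusions were drawn:

- The disordered states have gapped magnons coexisting with gapless holes.
- The CLRO-CQD transition has $z=1$.
- The four phases meet at a Lifshitz point [3], where the static inverse propagator vanishes as $q^p$ with $p=8/3$.

The fully self-consistent equations were not solved, and gapless solutions non-perturbative in $\kappa$ were left as a possibility.

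Later work gave scaling criteria for the stability of a $z=1$ critical point weakly coupled to a Fermi surface [4,5]. These do not apply near the proposed Lifshitz point, where the holes cancel the entire spin stiffness. That regime has been treated with a one-loop magnon propagator [6,7]. Here we include the feedback of the damped magnons on themselves to all orders. Other work is compared with ours in Section IV.

### A. Summary of Results

We work at $T=0$, in the limit defined in Section II. Let $G(q,\omega)$ be the imaginary-frequency magnon propagator and $E(q)=1/G(q,0)$. The following hold at any coupling.

1. **Pseudo-gap.** If $E(q)\ge E_0>0$, the magnon spectrum has a gap, with an explicit lower bound.
2. **Critical point.** If $E$ vanishes only at $q=0$, and no faster than a power, then $E=bq^2+O(q^3\ln q)$. No exponent $2<p<3$ is possible. At a critical point with $b>0$, $G^{-1}\simeq Z\omega^2+bq^2$, so $z=1$. In contrast, an incommensurate critical point cannot have this form.
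3. **No Lifshitz point.** For circular pockets there is no rotationally invariant scaling solution with $b=0$. This covers every $p>2$, with or without logarithmic factors, both at criticality and inside the CLRO phase.

Results 1 and 2 hold for any $m_h/m_l$ and follow from inequalities, without a scaling ansatz. Result 3, our main result, is an asymptotic analysis under the scaling hypothesis stated in Section III C. Power counting alone allows a continuum of Lifshitz exponents. They are eliminated by a sign condition and an exact sum rule.

## II. CALCULATIONS

The cross product in (1.1) is the three-component case of the $O(N)$ current $J_v^{ab}=n_a\partial_vn_b-n_b\partial_vn_a$. We take $N$ components with $\mathbf n^2\propto N$. We couple $J_v^{ab}$ to the $SO(N)$ spin density of $N_f$ copies of the holes, with strength $\kappa/\sqrt{NN_f}$.

First let $N_f\to\infty$. A fermion loop with $j$ legs scales as $N_f^{1-j/2}$, so only the polarization bubble remains. We measure momenta in units of the magnon cutoff and set $v_F=1$. The bubble of Ref. [2] is then

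$$
\chi_v(k,\epsilon)=\chi_0\big[1-D(|k|_v,\epsilon)\big],\qquad D(R,\epsilon)=\frac{|\epsilon|}{\sqrt{\epsilon^2+R^2}}, \tag{2.1}
$$

where $|k|_x^2=k_x^2(m_h/m_l)^{1/2}+k_y^2(m_l/m_h)^{1/2}$, and similarly for $y$. We take $2k_F$ to exceed all allowed momentum transfers.

The induced interaction between two spacetime points involves

$$
\sum_{ab}J_v^{ab}J_v'^{\,ab}=2\big[(\mathbf n\cdot\mathbf n')(\partial_v\mathbf n\cdot\partial_v'\mathbf n')-(\mathbf n\cdot\partial_v'\mathbf n')(\partial_v\mathbf n\cdot\mathbf n')\big].
$$

It depends only on the singlet $\mathbf n\cdot\mathbf n'/N$, so a saddle point in this bilocal field becomes exact as $N\to\infty$. (A similar treatment of a retarded quartic term appears in Ref. [5].) For a translationally invariant saddle, the action per component is proportional to

$$
\frac12\int_{k,\epsilon}\big[(Z_0\epsilon^2+\rho_0k^2)G-\ln G\big]-\frac{\gamma}{4}\sum_v\int_{q,\omega}\int_{k,\epsilon}(q_v+k_v)^2\frac{\chi_v(q-k,\omega-\epsilon)}{\chi_0}\,G(q,\omega)G(k,\epsilon). \tag{2.2}
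$$

Here $\int_{k,\epsilon}=\int_{k<1}d^2k\int d\epsilon$, $Z_0>0$, and $\gamma\propto\kappa^2\chi_0>0$. The length constraint fixes the total weight of $G$.

The constant part of $\chi_v$ contributes only $q^2\int G+\int k^2G$, which shifts the stiffness and the Lagrange multiplier. Allowing for a Néel condensate $\sigma$, the saddle-point equation for $F\equiv1/G$ is

$$
F(q,\omega)=\lambda+Z_0\omega^2+\rho q^2+\gamma\sum_v\int_{k,\epsilon}(q_v+k_v)^2D(|q-k|_v,\omega-\epsilon)\big[G(k,\epsilon)+\sigma^2\delta^2(k)\delta(\epsilon)\big], \tag{2.3}
$$

with $\sigma F(0,0)=0$. This is the equation of Ref. [2] with the full $G$ on the internal line. The magnon-magnon self-energy kept there is of order $1/N$.

We consider continuous solutions $F\ge0$ with the symmetry of the square lattice. As the spectral representation requires, they have $G(q,\omega)=\int d\tau\,\tilde G(q,\tau)e^{i\omega\tau}$ with $\tilde G\ge0$. The symbols $C,C_1,\dots$ denote positive constants.

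We shall need two representations of the kernel. The first is in imaginary time:

$$
D(R,\epsilon)=\int d\tau\,u(R,\tau)(1-\cos\epsilon\tau),\qquad u=\frac1\pi\int_0^R\frac{\Omega\,e^{-\Omega|\tau|}\,d\Omega}{\sqrt{R^2-\Omega^2}}.
$$

Splitting the integral at $\Omega=R/2$ shows that $0\le u\le C/(R\tau^2)$. For $\sigma=0$, Eq. (2.3) becomes

$$
F(q,\omega)=E(q)+Z_0\omega^2+\int d\tau\,\nu(q,\tau)(1-\cos\omega\tau), \tag{2.4}
$$

$$
\nu(q,\tau)=2\pi\gamma\sum_v\int d^2k\,(q_v+k_v)^2\,u(|q-k|_v,\tau)\,\tilde G(k,\tau)\ \ge0 .
$$

A condensate adds a further non-negative term. Hence in all cases

$$
F(q,\omega)\ge E(q)+Z_0\omega^2. \tag{2.5}
$$

The second representation is in real space, for circular pockets. The transform of $D$ is $D(r)=|\epsilon|e^{-y}/(2\pi r)$, with $y=|\epsilon|r$. Write $|q+k|^2=|(q-k)+2k|^2$. The momentum integral in (2.3) then maps a function $g$ to

$$
-(2\pi)^2\big[4D\nabla^2g+4\nabla D\cdot\nabla g+(\nabla^2D)g\big].
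$$

For radial $g$ and frequency transfer $\epsilon$, this is

$$
g\ \mapsto\ -\frac{2\pi|\epsilon|e^{-y}}{r^3}\,\mathcal Lg,\qquad \mathcal L=(2\theta-1)^2-4y\theta+y+y^2,\qquad\theta=r\partial_r. \tag{2.6}
$$

The power-law tail at large $r$ determines the non-analytic terms at small $q$. An integration by parts gives

$$
\int_0^\infty dy\,y^{t-1}e^{-y}\,r^\beta\mathcal L\big[r^{-\beta}U(y)\big]=\int_0^\infty dy\,y^{t-1}e^{-y}\big[\ell^2-(2\ell+1)y+y^2\big]U(y), \tag{2.7}
$$

where $\ell=2t+2\beta+1$.

In the Landau regime $y\ll1$, the kernel reduces to $|\epsilon|W$, with $W(q,k)=|q+k|^2/|q-k|$, and $\mathcal L$ reduces to $(2\theta-1)^2$. The transform of $k^\alpha$ is $f(\alpha)r^{-\alpha-2}$, where $f(\alpha)=2^\alpha\Gamma(1+\alpha/2)/[\pi\Gamma(-\alpha/2)]$. Therefore

$$
\int d^2k\,W(q,k)\,k^\alpha=w(\alpha)\,q^{\alpha+3}+\text{terms analytic in }q,
$$

$$
w(\alpha)=-2\pi(2\alpha+5)^2\frac{f(\alpha)}{f(\alpha+3)}=\pi\tan\frac{\pi\alpha}{2}\left[\frac{(2\alpha+5)\,\Gamma(1+\frac\alpha2)}{(\alpha+3)\,\Gamma(\frac{3+\alpha}2)}\right]^2. \tag{2.8}
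$$

We use the following properties:

$$
w>0\ \ (0<\alpha<1),\qquad w\le-\frac{7\pi}{4}\ \ (1<\alpha\le\tfrac32), \tag{2.9}
$$

$$
w\simeq\frac{50\pi}{9}\alpha\ \ (\alpha\to0),\qquad w\simeq-\frac{49\pi}{32(\alpha-1)}\ \ (\alpha\to1). \tag{2.10}
$$

The second bound in (2.9) combines $|\tan(\pi\alpha/2)|\ge1$, $(2\alpha+5)/(\alpha+3)\ge7/4$, and $\Gamma(x+\frac12)^2\le x\Gamma(x)^2$ at $x=1+\alpha/2\le7/4$.

## III. RESULTS

### A. Quantum disordered states

Suppose $E(q)\ge E_0>0$, so that $\sigma=0$. Let $a_j(q)$ and $\nu_j(q)$ be the integrals of $\tilde G$ and $\nu$ against $\tau^{2j}/(2j)!$. Put $A_j=\sup_qa_j$, so that $A_0\le1/E_0$.

The bound on $u$ removes two powers of $\tau$, and $1/|q-k|_v$ is integrable. Hence

$$
\nu_j\le C_0A_{j-1},
$$

with $C_0\propto\gamma$ independent of $j$ and $q$.

If $A_{j-1}$ is finite, then $F$, and hence $G$, has $2j$ derivatives at $\omega=0$. Since $\tilde G\ge0$, the moment $a_j$ is finite. Comparing powers of $\omega^2$ in $FG=1$ gives $Ea_j=Z_0a_{j-1}+\sum_{i=1}^j\nu_ia_{j-i}$, and so

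$$
E_0A_j\le Z_0A_{j-1}+C_0\sum_{i=1}^jA_{i-1}A_{j-i}.
$$

By induction, $A_j$ is at most the coefficient of $X^j$ in the power-series solution of $E_0\mathcal A=1+X(Z_0\mathcal A+C_0\mathcal A^2)$. This series converges up to the first zero of the discriminant. Thus $\int d\tau\,\tilde G\cosh\mu\tau$ is finite for all $\mu$ below

$$
\Delta_0=\frac{E_0}{\sqrt{C_0}+\sqrt{C_0+Z_0E_0}}. \tag{3.1}
$$

The magnon spectral weight therefore vanishes below $\Delta_0$. This applies to both the CQD and IQD phases, and excludes a gapless solution with bounded susceptibility at any $\kappa$.

### B. CLRO to CQD quantum transition

**Static propagator.** Let $E(0)=0$ and $E(k)\ge Ck^P$ for some $P$. The condensate does not contribute at $\omega=0$, so the following estimate also holds in the CLRO phase. By (2.5),

$$
\int d\epsilon\,D(R,\epsilon)G(k,\epsilon)\le\int d\epsilon\,\frac{\min(1,|\epsilon|/R)}{Z_0\epsilon^2+Ck^P}\le\frac{C_1}{R}\ln\frac2k. \tag{3.2}
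$$

Subtract from the kernel of (2.3) its Taylor polynomial of second order in $q$. Odd orders cancel under $k\to-k$.

For $k>2q$, the fourth $q$-derivative of the kernel is bounded by $Ck^{-2}D(k,\epsilon)$. This region contributes at most

$$
Cq^4\int_{k>2q}d^2k\,k^{-3}\ln(2/k).
$$

For $k<2q$, we bound the kernel and the subtracted terms separately, obtaining

$$
Cq^2\int_{k<2q}d^2k\,\big(|q-k|^{-1}+k^{-1}\big)\ln(2/k).
$$

Both are $O(q^3\ln q)$. The Taylor coefficients converge by (3.2), and square symmetry makes the quadratic term isotropic. We conclude that

$$
E(q)=bq^2+O(q^3\ln q),\qquad b\ge0. \tag{3.3}
$$

The value $p=8/3$ in Ref. [2] came from a term $q^{4-p/2}$ in the self-energy. That power results from counting $\chi_v$ as a constant. A constant $\chi_v$, however, produces only a polynomial in $q$, so the coefficient of this term is zero.

**Dynamics.** Now let $\sigma=0$ and $b>0$, so that $G\le C/(k^2+\epsilon^2)$. Put $Q^2=q^2+\omega^2$. The self-energy part of $F-E$ has the kernel

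$$
\tfrac12(q_v+k_v)^2\big[D(R,\epsilon+\omega)+D(R,\epsilon-\omega)-2D(R,\epsilon)\big],\qquad R=|q-k|_v.
$$

The region $k<2Q$ contributes at most $CQ^2\int_{k<2Q}G=O(Q^3)$.

For $k>2Q$, we use the fact that $\partial_\epsilon^2D$ is a measure of total variation $4/R$. The integrand over $k$ is then bounded by $C\omega^2/k$, which is integrable. Dominated convergence and (2.5) give

$$
F(q,\omega)=Z\omega^2+bq^2+o(Q^2),\qquad Z_0\le Z<\infty. \tag{3.4}
$$

So $z=1$ and $\eta=0$, as in the undoped large-$N$ sigma model [8], with no restriction on $\gamma$.

Such solutions exist. Fix $\lambda$ by $F(0,0)=0$ and take $\rho>0$. The estimates above bound the subtracted self-energy by $C\gamma Q^2\sup[(k^2+\epsilon^2)|G|]$, linearly in $G$. For small $\gamma$, Eq. (2.3) is therefore a contraction on the set $|F-Z_0\omega^2-\rho q^2|\le\frac12\min(Z_0,\rho)Q^2$. The iterates have the form (2.4), whose reciprocal has a non-negative transform.

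**Leading correction.** For circular pockets, Eq. (3.4) gives $G(r,\epsilon)\simeq K_0(y/c)/(2\pi b)$, where $c=\sqrt{b/Z}$ is the magnon velocity in units of $v_F$. We insert this in (2.6), apply (2.7) with $t=2$ and $\beta=0$, and use $f(3)=9/2\pi$. The result is

$$
E(q)\simeq bq^2-\frac{4\pi\gamma}{9b}J(c)\,q^3,\qquad J(c)=\int_0^\infty dy\,ye^{-y}(25-11y+y^2)K_0(y/c). \tag{3.5}
$$

The function $J$ is positive for all $c$. Indeed, before the integration by parts its integrand is $ye^{-y}\mathcal LK_0$, and with $x=y/c$,

$$
\mathcal LK_0=(4x^2+1+y+y^2)K_0(x)+4(1+y)xK_1(x)>0.
$$

As $c\to0$, $J\to25c^2$ and the cubic term tends to $-(100\pi\gamma/9Z)q^3$. It remains negative as the stiffness is lowered, which is the first sign of an obstruction to $b=0$.

**Incommensurate transition.** Suppose that $F$ were comparable to $\omega^2+|q-q_c|^2$ near some $q_c\ne0$ inside the cutoff. By (2.4), each $k$ and $v$ contributes non-negatively to $F(q_c,\omega)$. Choose a valley with $q_{c,v}\neq0$, and keep only $R=|q_c-k|_v<\zeta\omega$.

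We have $1-D\le R^2/2\epsilon^2$ and $\int d\epsilon\,(1-D)=2R$. Splitting the frequency integral at $|\epsilon|=\omega/2$ gives

$$
\int d\epsilon\,[D(R,\omega-\epsilon)-D(R,\epsilon)]G(k,\epsilon)\ge\frac{C_1}{R}-\frac{C_2R}{\omega^2}.
$$

For small fixed $\zeta$, the $k$ integral yields $F(q_c,\omega)\ge C\gamma|\omega|$, a contradiction. An ILRO-IQD transition therefore cannot have the form (3.4) for any $\gamma>0$.

### C. Absence of a Lifshitz point

We now take circular pockets and a rotationally invariant solution with $b=0$. Our scaling hypothesis has two parts:

- $E(q)=q^pL(q)$, where $L$ is slowly varying, such as a constant or a power of $\ln(1/q)$.
- At criticality, $F$ obeys dynamic scaling with some exponent $z$, up to slowly varying factors.

Equation (3.3) requires $p\ge3$. Except at the marginal exponents of Section III C 4, slowly varying factors cancel from the scaling equations, and we write $E=Aq^p$ with $A>0$.

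By (2.5), the frequencies at which $F$ departs from $E$ are much smaller than $q$. In this regime (2.3) becomes

$$
F(q,\omega)=E(q)+Z_0\omega^2+\gamma\sigma^2|\omega|q+2\gamma\int d^2k\,W(q,k)\int_0^{|\omega|}d\epsilon\,(|\omega|-\epsilon)\,G(k,\epsilon). \tag{3.6}
$$

For $M(\omega)\equiv F(0,\omega)$ it gives

$$
M''(\omega)=2Z_0+4\pi\gamma\int dk\,k^2G(k,\omega). \tag{3.7}
$$

With $R_\pm=|q\pm k|$, we have

$$
W(q,k)+W(q,-k)=\frac{R_+^2}{R_-}+\frac{R_-^2}{R_+}\ge R_++R_-\ge2k=2W(0,k).
$$

Equation (3.6) then implies

$$
F(q,\omega)\ge E(q)+M(\omega). \tag{3.8}
$$

In the static equation, the $k$-independent function $1/M(\epsilon)$ produces only terms analytic in $q$. Subtracting it from $G$ leaves

$$
E(q)=\text{analytic}-\gamma\int d^2k\,W(q,k)\,d(k),\qquad d(k)=2\int_0^\infty d\epsilon\,\epsilon\Big[\frac1{M(\epsilon)}-G(k,\epsilon)\Big]\ge0. \tag{3.9}
$$

This use of the Landau kernel is valid when the integral for $d$ converges at $\epsilon\ll k$. When it does not, we return to the full kernel in Section III C 3.

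#### 1. Critical point, $3<p<9/2$

Let $\sigma=0$ and $F(\mu q,\mu^z\omega)=\mu^pF(q,\omega)$. The integral in (3.6) scales as $\mu^{2z+3-p}$, which dominates $Z_0\omega^2$ for all $p>3$. Therefore

$$
z=p-\tfrac32,\qquad M=M_1|\omega|^s,\qquad s=\frac pz=1+\frac{3}{2z}. \tag{3.10}
$$

The equal-time correlator $\tilde S(k)=\int d\epsilon\,G$ is proportional to $k^{-3/2}$. It is integrable, so there is no infrared divergence to forbid these solutions.

For $\epsilon\gg k^z$, the inner integral of (3.6) tends to $|\epsilon|\tilde S/2$ at the momenta that matter for $F-M$. This gives $F-M\propto|\epsilon|k^{3/2}$. The integrand of $d$ thus falls as $\epsilon^{2-2s}$, and converges precisely when $s>3/2$, that is, $p<9/2$. In this range $d=d_1k^{p-3}$, and for $p\ne4$ Eq. (3.9) requires

$$
A=-\gamma\,w(p-3)\,d_1. \tag{3.11}
$$

For $3<p<4$ the right side is negative by (2.9), so there is no solution.

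For $4<p<9/2$ the sign is correct, and we must compare amplitudes. Set $\omega=1$ in (3.7), use $G(k,1)=k^{-p}G(1,k^{-z})$, and substitute $\epsilon=k^{-z}$:

$$
s(s-1)M_1=\frac{4\pi\gamma}{z}\int_0^\infty d\epsilon\,\epsilon^{1-s}G(1,\epsilon).
$$

Since $z(s-1)=3/2$, we obtain a sum rule that does not depend on the shape of the scaling function:

$$
\int_0^\infty d\epsilon\,\frac{\epsilon\,G(1,\epsilon)}{M(\epsilon)}=\frac{3s}{8\pi\gamma}. \tag{3.12}
$$

By (3.8), $1/M-G=(F-M)G/M\ge EG/M$. Combining this with (3.12) gives

$$
\gamma d_1\ge\frac{3s}{4\pi}A. \tag{3.13}
$$

Equations (3.11), (3.13) and (2.9) now imply

$$
A\ \ge\ \frac{21s}{16}A\ \ge\ \frac{63}{32}A, \tag{3.14}
$$

which is impossible. The self-energy generated by a putative Lifshitz propagator is always too large to reproduce that propagator. The coupling $\gamma$ has cancelled, so no tuning can remove the mismatch.

#### 2. CLRO phase, $3<p<5$

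Let $B=\gamma\sigma^2>0$. The $q$-dependent part of the integral in (3.6) is at most

$$
C|\omega|\int d^2k\,\min(q,q^2/k)\,\tilde S(k).
$$

This is $o(|\omega|q)$ because $\tilde S$ is integrable. Hence $F\simeq Aq^p+B|\omega|q+M(\omega)$.

The integral in (3.7) is dominated by $k\sim\omega^{1/(p-1)}$, where $M$ is negligible in $F$. It gives

$$
M=M_1|\omega|^s,\qquad s=\frac{p+1}{p-1}. \tag{3.15}
$$

The integral for $d$ is dominated by $M(\epsilon)\sim B\epsilon k$, where $E$ is negligible:

$$
d(k)\simeq2\int_0^\infty d\epsilon\,\epsilon\Big[\frac1M-\frac1{M+B\epsilon k}\Big]=d_1k^{(p-3)/2}.
$$

It again converges for $s>3/2$, which now means $p<5$. The exponent of $d$ lies between $0$ and $1$. By (2.9), $E$ then contains a negative term of order $q^{(p+3)/2}$, which dominates $q^p$. There is no solution.

#### 3. Larger exponents

The cases $p>9/2$ at criticality and $p>5$ in the CLRO phase both have $1<s<3/2$. Equations (3.10) and (3.15) still hold, but the leading singularity of $E$ now comes from $\epsilon\sim k$.

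On that frequency scale the weight of $G$ acts as a static source $\tilde S(r)=S_0r^{-\delta}$, with $S_0>0$. At criticality $\delta=1/2$. In the CLRO phase the condensate dominates, and $\delta=0$. By (2.6), this source produces

$$
F(r,\epsilon)=-2\pi\gamma S_0|\epsilon|\,r^{-3-\delta}e^{-y}\mathcal P(y),\qquad \mathcal P=(1+2\delta)^2+(1+4\delta)y+y^2 .
$$

At $\epsilon\sim k$ this term is of order $k^{3-\delta}$, much smaller than $M\sim k^s$. We may therefore linearize: $G(r,\epsilon)\simeq-F(r,\epsilon)/M^2$.

Apply (2.6) once more, and use (2.7) with $\beta=3+\delta$ and $t=3-2s\in(0,1)$:

$$
E(r)\simeq-\frac{8\pi^2\gamma^2S_0}{M_1^2\,r^{6+\delta+t}}\int_0^\infty dy\,y^{t-1}e^{-2y}\,\mathcal P(y)\big[\ell^2-(2\ell+1)y+y^2\big], \tag{3.16}
$$

where $\ell=7+2\delta+2t$.

This integral cannot vanish. The polynomial $\mathcal P$ has positive coefficients. Under each weight $y^{t-1+j}e^{-2y}$, $j=0,1,2$, the mean of $y$ is $(t+j)/2<3/2$. The mean of the square bracket therefore exceeds $\ell^2-3\ell-3/2$, which is positive for $\ell\ge7$.

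Thus $E(q)$ contains a non-zero term $q^{p'}$ with $p'=4+\delta+t$. At criticality,

$$
p-p'=\frac{(z-1)(z-3)}{z}>0,
$$

since $z>3$. In the CLRO phase, $p'<5<p$. In both cases the generated term dominates the assumed $q^p$, so there is no solution.

#### 4. Marginal exponents

Here we restore the slowly varying factors, using their standard integration properties [9].

*Critical point, $p=4$.* This is the classical Lifshitz exponent. Now $d=kL_1(k)$ with $L_1$ slowly varying, and (3.13) gives $\gamma L_1\ge(3s/4\pi)L$ asymptotically. The pole in (2.10) turns (3.9) into

$$
L(\mu q)-L(q)\simeq\frac{49\pi}{32}\gamma L_1(q)\ln\mu\ \ge\ \frac{147s}{128}\,L(q)\ln\mu\qquad(\mu>1).
$$

This contradicts the slow variation of $L$.

*The boundary $s=3/2$.* The integral in (3.16) is now logarithmic at small $y$, and is accumulated in the Landau regime. At criticality ($p=9/2$), Eq. (3.14) therefore still applies, with $\alpha=3/2$. In the CLRO phase ($p=5$), the generated term is $q^4$ up to slowly varying factors, and dominates $q^5$.

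*The exponent $p=3$.* The integral in (3.7) is logarithmic, so $M=Z(\omega)\omega^2$ with $Z$ slowly varying. At criticality $F\simeq E+Z\omega^2$, and in the CLRO phase $F\simeq E+B|\omega|q+Z\omega^2$. We use $h(k)=\int d\epsilon\,|\epsilon|G$ in place of $-d(k)$ in (3.9).

At criticality, $kh'\simeq-3/Z$. In the CLRO phase with $Z\to\infty$, $kh'\simeq-2/Z$. By (2.10), the resulting term in $E$ is $(50\pi/9)\gamma q^3\,(qh')$. It is negative, which is impossible.

The remaining possibility is the CLRO phase with $Z$ bounded. This requires $\int dk/(kL)$ to converge, and hence $L\to\infty$. But the condensate damping removes the logarithm from (3.2) when $R\sim k$. The estimate leading to (3.3) then gives $E=O(q^3)$, a contradiction.

All values of $p$ have now been excluded. Every commensurate scaling solution has $b>0$, and at criticality it has the $z=1$ form (3.4).

## IV. CONCLUSIONS

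In the large-$N$ SS model, the pseudo-gap and the $z=1$ criticality found in Ref. [2] survive full self-consistency at arbitrary coupling. The Lifshitz point proposed there does not. Its exponent $8/3$ is excluded for any pocket shape, and for circular pockets no other exponent can replace it. Within the class of solutions studied, the CLRO-CQD line cannot end with a vanishing magnon velocity. Nor can the CLRO phase turn into a spiral through a vanishing stiffness.

Sachdev and Morinari [4], and Grover and Senthil [5], determined when Landau damping of a composite operator destabilizes a $z=1$ fixed point. Applied to the conserved spin current, which has dimension 2, their criterion gives a correction-to-scaling exponent of 1, in agreement with (3.5). The instability of the incommensurate transition is an instance of the opposite case. Our analysis supplies the global information that such a stability criterion cannot: whether another commensurate scaling solution appears at strong coupling.

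Ioffe and Larkin [10] showed that fluctuations disorder an insulating antiferromagnet near its classical Lifshitz point. Kharkov and Sushkov [7] found a related logarithmic divergence in the doped case, and a spin liquid with low-energy spectral weight. Their disordered-state propagator retains a damping term that in (2.3) is proportional to $\sigma^2$, which accounts for the difference from our gap. The obstruction found here is not an infrared divergence, since the fluctuations in (3.10) are integrable.

The negative cubic term is akin to the non-analytic terms that destabilize ferromagnetic and spin-nematic quantum critical points [11-13]. Reference [14] surveys such effects in metallic magnets. For $p>4$, however, the non-analytic term has the stabilizing sign, and a sign argument does not suffice. That range requires the sum rule (3.12) and the explicit tail (3.16).

Several questions remain. We have not included $1/N$ or $1/N_f$ corrections, or $2k_F$ scattering. For elliptical pockets we have excluded only $2<p<3$. We have also not determined what ends the $z=1$ line. Equation (3.5) suggests a softening at finite wavevector or a first-order transition, and choosing between them requires a comparison of the action (2.2) among competing saddle points.

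## References

1. B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. **61**, 467 (1988); **62**, 1564 (1989).
2. S. Sachdev, Phys. Rev. B **49**, 6770 (1994); cond-mat/9311037.
3. R. M. Hornreich, M. Luban, and S. Shtrikman, Phys. Rev. Lett. **35**, 1678 (1975).
4. S. Sachdev and T. Morinari, Phys. Rev. B **66**, 235117 (2002); cond-mat/0207167.
5. T. Grover and T. Senthil, Phys. Rev. B **81**, 205102 (2010); arXiv:0910.1277.
6. A. I. Milstein and O. P. Sushkov, Phys. Rev. B **78**, 014501 (2008); arXiv:0711.4865.
7. Y. A. Kharkov and O. P. Sushkov, arXiv:1806.04855.
8. A. V. Chubukov, S. Sachdev, and J. Ye, Phys. Rev. B **49**, 11919 (1994).
9. N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).
10. L. B. Ioffe and A. I. Larkin, Int. J. Mod. Phys. B **2**, 203 (1988).
11. D. Belitz, T. R. Kirkpatrick, and T. Vojta, Phys. Rev. B **55**, 9452 (1997).
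12. A. V. Chubukov, C. Pépin, and J. Rech, Phys. Rev. Lett. **92**, 147003 (2004).
13. T. R. Kirkpatrick and D. Belitz, arXiv:1101.1478.
14. T. R. Kirkpatrick and D. Belitz, arXiv:2602.23554.
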